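# On optimal allocation in stepped wedge cluster randomized trials with a random intervention effect

Claude

*Autonomous unpublished manuscript*

**Summary.** A stepped wedge trial must divide its clusters among the possible intervention start times. Existing closed-form solutions assume that the intervention leaves the covariance of the outcomes unchanged, which excludes the commonly used models in which the effect varies across clusters. We solve the allocation problem for the linear mixed model with a random intercept, an arbitrarily correlated random intervention effect, and condition-specific residual variances. For every number of periods and every value of the variance components, the optimal allocation is unique and is obtained by truncating an explicit sequence. It contains Neyman allocation and the classical constant-effect designs as special cases. With equal residual variances and many periods, the log-odds of the optimal start time becomes uniform on $[-2,2]$, so that no cluster switches in roughly the first or last 12% of the trial. We also show that ignoring an independent random intervention effect at the design stage can inflate the required number of clusters by a factor arbitrarily close to two, but no more.

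## 1 Introduction

A stepped wedge cluster randomized trial (SW-CRT) follows a set of clusters over several periods and randomizes the time at which each starts the intervention.[1] The investigator decides what share of the clusters to assign to each start time. Equal shares are customary, but they are generally not the most precise. Because clusters are often scarce, finding the best shares is a basic design problem.

This problem is well understood for the random intercept model with a constant intervention effect.

- Lawrie et al.[2] derived the optimal allocation when all clusters begin in control and finish under intervention. Li et al.[3] extended it to closed cohorts.
- Girling and Hemming[4] admitted clusters that never switch and showed that the best large design is a hybrid of a parallel trial and a stepped wedge. Zhan et al.[5] gave optimal weights for this larger design space.
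- Thompson et al.[6] found that, under equal allocation, observations should not be placed before the first step or after the last.

Later work has covered unequal cluster sizes,[7] lagged effects,[8] and incomplete and staircase designs.[9,10]

All of these results assume that the covariance of a cluster's outcomes does not depend on the treatment it receives. However, an intervention delivered by local staff rarely works equally well everywhere. Hughes et al.[11] and Hemming et al.[12] therefore proposed models with a random intervention effect, which are now among the main model variants for SW-CRTs.[13] Each start time then has its own covariance matrix, and the quadratic formula for the precision that underlies the constant-effect solutions no longer holds. For parallel trials, the answer is Neyman allocation.[14] For staggered start times, numerical optimization is available, including for binary outcomes,[15,16] but to our knowledge no analytical solution has been given.

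In this article, we give that solution for any number of periods and any values of the variance components. Optimality is certified by a min–max argument of the type introduced by Kiefer[17] and developed for crossover designs by Kushner.[18] The new step is the construction of the certificate. Adjacent sequences differ in a single period, and we use this to turn the quadratic optimality conditions into a linear recursion.

Section 2 describes the model and criterion. Section 3 derives the optimal allocation, and Section 4 bounds the cost of ignoring the random intervention effect. Section 5 works through an example, and Section 6 concludes. Proofs are in the Appendices.

## 2 Setting, model formulation, and design criterion

### 2.1 Setting and notation

Consider a complete trial with $I$ clusters, $J$ periods, and a common cluster-period size $K$. Sequence $q\in\{0,\dots,J\}$ spends its first $q$ periods in control, so its treatment vector $\mathbf z_q$ has entries $z_{qj}=\mathbb 1(j>q)$. Sequence $0$ is always treated and sequence $J$ is never treated.

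The admissible sequences form a set $\mathcal S=\{q_0,\dots,q_1\}$ with $q_0<q_1$. The usual choices are $\{1,\dots,J-1\}$ and $\{0,\dots,J\}$. An allocation is a probability vector $p=(p_q)_{q\in\mathcal S}$, with cumulative sums $F_q=\sum_{k\le q}p_k$. As in the earlier closed-form results, $Ip_q$ need not be an integer.

### 2.2 Model formulation

Let $Z_{ij}$ be the treatment indicator of cluster $i$ in period $j$. The cluster-period means follow

$$
\overline Y_{ij}=\beta_j+(\delta+\xi_i)Z_{ij}+\alpha_i+\epsilon_{ij}.\tag{1}
$$

The period effects $\beta_j$ are fixed, and the average intervention effect $\delta$ is the estimand. The random intercept $\alpha_i$ and random intervention effect $\xi_i$ have mean zero, variances $\tau^2$ and $\eta^2$, and any correlation.

The residuals are uncorrelated with each other and with the random effects. Their variance is $s_0^2>0$ under control and $s_1^2>0$ under intervention, and it includes any cluster-by-period variance. Clusters are independent. For a closed cohort, the variance of the individual random intercept divided by $K$ is added to $\tau^2$.

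Write $a_z=1/s_z^2$. Let $\Psi=(\psi_{zz'})_{z,z'\in\{0,1\}}$ be the covariance matrix of $(\alpha_i,\alpha_i+\xi_i)$, and let $\Delta=\det\Psi$. Then $\eta^2=\psi_{00}+\psi_{11}-2\psi_{01}$. A cluster in sequence $q$ has covariance matrix

$$
\mathbf V_q=\operatorname{diag}(s_{z_{q1}}^2,\dots,s_{z_{qJ}}^2)+\mathbf T_q\Psi\mathbf T_q',\qquad \mathbf T_q=(\mathbf 1-\mathbf z_q,\ \mathbf z_q).
$$

### 2.3 Design criterion

Let $\mathcal V(p)=I\operatorname{var}(\widehat\delta)$ for the generalized least squares estimator, and define

$$
R_q(\mathbf b,\delta)=(\delta\mathbf z_q-\mathbf b)'\mathbf V_q^{-1}(\delta\mathbf z_q-\mathbf b).
$$

Eliminating the period effects from the information matrix gives

$$
\frac{\delta^2}{\mathcal V(p)}=\min_{\mathbf b\in\mathbb R^J}\sum_qp_qR_q(\mathbf b,\delta).\tag{2}
$$

An allocation $p^*$ is optimal if it minimizes $\mathcal V$. The efficiency of $p$ is $\mathcal V(p^*)/\mathcal V(p)$.

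## 3 Optimal allocation when the covariance depends on treatment

### 3.1 General residual variances

The solution is built from what the other periods reveal about a cluster's random effects. Let

$$
D(x,y)=1+x\psi_{00}+y\psi_{11}+xy\Delta .
$$

For period $j$, set $x=(j-1)a_0$ and $y=(J-j)a_1$, and define

$$
\mathbf P_j=\frac1{D(x,y)}\begin{pmatrix}\psi_{00}+y\Delta&\psi_{01}\\ \psi_{01}&\psi_{11}+x\Delta\end{pmatrix}.\tag{3}
$$

This is the error covariance for predicting $(\alpha_i,\alpha_i+\xi_i)$ from the control periods before $j$ and the intervention periods after $j$. Put

$$
v_{zj}=s_z^2+(\mathbf P_j)_{zz},\qquad A_j=\sqrt{v_{0j}v_{1j}}+(\mathbf P_j)_{01},\qquad \theta_{zj}=\frac{s_z^2}{A_j+s_z^2},
$$

and, for $q_0<q<q_1$,

$$
\omega_q=\frac{A_qA_{q+1}-s_0^2s_1^2}{A_q+A_{q+1}+s_0^2+s_1^2}.
$$

Appendix A.2 shows that $\omega_q\ge0$.

**Candidate allocations.** For a scalar $t$, let $G_{q_0}(t)=t$ and

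$$
G_q(t)=G_{q-1}(t)+\frac{\omega_q}{1+a_0\omega_q}\{a_0+(a_1-a_0)G_{q-1}(t)\},\qquad q_0<q<q_1.\tag{4}
$$

Each $G_q$ is affine and strictly increasing in $t$. Let $t_-$ solve $G_{q_1-1}(t_-)=0$. For $t\in[t_-,1]$, let $p(t)$ be the allocation with

$$
F_q=\min[1,\max\{0,G_q(t)\}]\quad(q_0\le q<q_1),\qquad F_{q_1}=1.\tag{5}
$$

Let $L$ be the first $q$ with $G_q\ge0$. Let $U$ be the first $q$ with $G_q>1$, taking $U=q_1$ if there is none. Only the sequences $L,\dots,U$ can receive clusters.

**The balance equation.** Start from $\mu_{0q_0}=0$ and $\mu_{1q_0}=d_{q_0}=1$. For $j=q_0+1,\dots,q_1$, compute

$$
\begin{aligned}
d_j&=d_{j-1}\sqrt{\frac{v_{1j}}{v_{0j}}}\,\frac{A_j+s_0^2}{A_j+s_1^2},& c_j&=\mu_{1,j-1}-\theta_{1j}d_{j-1},\\
\mu_{0j}&=c_j-\theta_{0j}d_j,& \mu_{1j}&=\mu_{0j}+d_j .
\end{aligned}\tag{6}
$$

None of these quantities depends on $t$. Finally, define

$$
B_j(p)=a_1\sum_{q<j}p_q(\mu_{1q}-c_j)+a_0\sum_{q\ge j}p_q(\mu_{0q}-c_j),\qquad B(t)=B_{L+1}\{p(t)\}.\tag{7}
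$$

Theorem 1 identifies the optimal candidate.

**Theorem 1.** *Under model (1), for any $J\ge1$, any $\mathcal S$, and any positive semidefinite $\Psi$, the function $B$ is continuous and piecewise linear on $[t_-,1]$ and has exactly one zero $t^*$. The allocation $p^*=p(t^*)$ is the unique optimal allocation, and*

$$
\mathcal V(p^*)=\eta^2+\frac{\sum_qp_q^*d_q}{a_1\sum_{j=L+1}^{U}\sum_{q<j}p_q^*(\mu_{1q}-c_j)}.\tag{8}
$$

No numerical optimization is needed, because $t^*$ follows by linear interpolation between two of at most $2J$ breakpoints. When $J=1$, the theorem gives $p_0^*/p_1^*=\sqrt{v_{11}/v_{01}}$, which is Neyman allocation.

The theorem also determines which sequences are used. If $\Psi$ is a multiple of $(s_0,-s_1)'(s_0,-s_1)$, including $\Psi=0$, every $\omega_q$ vanishes and only the two extreme sequences are used. In all other cases every $\omega_q$ is positive, and the sequences used are consecutive. Outside this exceptional family, a parallel design is therefore never optimal when $J\ge2$.

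### 3.2 Equal residual variances

When $s_0=s_1=s$, we measure variances in units of $s^2$, so that $s=1$. Let

$$
r_q=\sqrt{\det\mathbf V_q}=\sqrt{D(q,J-q)},\qquad \Gamma=\eta^2+J\Delta .
$$

**Theorem 2.** *Suppose $s_0=s_1=1$. Then $G_q(t)=t+\sum_{k=q_0+1}^qw_k$, where $w_q=\omega_q/(1+\omega_q)$. Hence $p_q^*=w_q$ for $L<q<U$. Moreover:*

*(a) If $\eta>0$, then*

$$
w_q=\frac{r_q(2r_q-r_{q-1}-r_{q+1})}{\Gamma},\tag{9}
$$

*and in (7) and (8) one may use*

$$
\begin{aligned}
\mu_{0q}&=-\frac{\psi_{00}-\psi_{01}+(J-q)\Delta}{r_q},& \mu_{1q}&=\frac{\psi_{11}-\psi_{01}+q\Delta}{r_q},\\
d_q&=\frac\Gamma{r_q},& c_j&=r_{j-1}-r_j .
\end{aligned}\tag{10}
$$

*(b) If $\eta=0$, then $w_q=\tau^2/(1+J\tau^2)$.*

*(c) If $\psi_{00}=\psi_{11}$ and $q_0+q_1=J$, then $p_q^*=p_{J-q}^*$. Each extreme sequence receives the share $\frac12\max(0,\,1-\sum_{q_0<q<q_1}w_q)$.*

Parts (b) and (c) recover the constant-effect allocations.[2,3,5] There the interior weights are equal and sum to less than one, so both extreme sequences are always used. With a random intervention effect, the weights follow the curvature of $\sqrt{\det\mathbf V_q}$, and one or both extreme sequences can drop out.

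### 3.3 Trials with many periods

Theorem 3 shows that the optimal allocation has a limit that does not depend on the variance components.

**Theorem 3.** *Fix $s_0=s_1=s$ and a positive definite $\Psi$. Let $\mathcal S$ be $\{0,\dots,J\}$ or $\{1,\dots,J-1\}$, and let $Q$ have distribution $p^*$. As $J\to\infty$, $\log\{Q/(J-Q)\}$ converges in distribution to the uniform law on $[-2,2]$. Furthermore,*

$$
\frac LJ\to\frac1{1+e^2},\qquad \frac UJ\to\frac{e^2}{1+e^2},\qquad \mathcal V(p^*)=\eta^2+\{2(e^2-1)+o(1)\}\frac{s^2}{J}.
$$

For a constant effect with $\tau>0$, Theorem 2 instead makes $Q/J$ uniform on $[0,1]$ in the limit. A random intervention effect confines all switches to between about 11.9% and 88.1% of the trial's duration. Periods before the first step and after the last, which are wasteful for a constant effect,[6] thus become part of the optimal design. The reason is that every cluster needs enough time under both conditions to reveal its own effect. In this limit the leading term of the variance is $\eta^2$, and the precise shape of the allocation affects only the smaller term.

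## 4 Efficiency when the random intervention effect is ignored at the design stage

Suppose a trial is planned for a constant effect but analyzed under the correct model (1). Let $p^0$ be the optimal allocation for $\eta=0$.

**Theorem 4.** *Suppose $s_0=s_1$, $\alpha_i$ and $\xi_i$ are uncorrelated, and $\mathcal S=\{0,\dots,J\}$.*

*(a) For every $J\ge2$, $\tau$, and $\eta$, the efficiency of $p^0$ is at least $1/2$. The constant cannot be increased for any $J$.*

*(b) Let $J\ge3$, and let an allocation put a share $f$ on the switching sequences $1,\dots,J-1$. The infimum of its efficiency over $(\tau,\eta)$ is at most $f$.*

Part (a) bounds the extra clusters that a constant-effect plan can cost. Part (b) concerns designs chosen for robustness. The minimax hybrid of Girling and Hemming[4] is at least 86.6% efficient for a constant effect in large trials, but only about 63% of its clusters switch. Its guarantee therefore does not extend to a random intervention effect.

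## 5 An illustrative example

Take $J=4$, $\mathcal S=\{0,\dots,4\}$, equal residual variances, and uncorrelated random effects.

In Setting A, $\tau^2=\eta^2=2s^2$. This corresponds, for example, to $K=100$, unit individual-level variance, no cluster-by-period effect, and $\tau^2=\eta^2=0.02$. Here

$$
(r_0^2,\dots,r_4^2)=(17,27,29,23,9),\qquad \Gamma=18,
$$

and (9) gives $(w_1,w_2,w_3)=(0.255,0.233,0.321)$. On the piece where $L=0$ and $U=3$, using (10) gives $B(t)=1.319t-0.289$. Its zero $t^*=0.219$ lies on that piece and so determines the optimal allocation.

In Setting B, $\tau^2=0.1s^2$ and $\eta^2=4s^2$. Table 1 reports both settings.

**Table 1.** Allocations, variances, and efficiencies for $J=4$.

| Setting | Allocation | $p_0$ | $p_1$ | $p_2$ | $p_3$ | $p_4$ | $\mathcal V/s^2$ | Efficiency |
|---|---|---|---|---|---|---|---|---|
| A | Optimal | 0.219 | 0.255 | 0.233 | 0.293 | 0 | 4.98 | 1 |
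| A | Constant-effect optimal | 0.167 | 0.222 | 0.222 | 0.222 | 0.167 | 5.28 | 0.94 |
| A | Standard | 0 | 1/3 | 1/3 | 1/3 | 0 | 5.40 | 0.92 |
| B | Optimal | 0.480 | 0.105 | 0.144 | 0.271 | 0 | 5.98 | 1 |
| B | Constant-effect optimal | 0.393 | 0.071 | 0.071 | 0.071 | 0.393 | 8.03 | 0.75 |
| B | Standard | 0 | 1/3 | 1/3 | 1/3 | 0 | 6.91 | 0.87 |

In both settings the optimal design has no never-treated clusters, which say nothing about their own intervention effect. The gain is modest in Setting A. In Setting B, the constant-effect optimum needs about 34% more clusters than $p^*$ and is worse than the standard design.

## 6 Concluding remarks

There are two main conclusions. First, the allocation problem has an explicit and unique solution when the intervention changes the cluster-level and residual variances. Second, this solution can differ in kind from the constant-effect solution. It can be asymmetric, omit never-treated clusters, and include periods before and after the rollout.

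The results have several limitations. First, they concern proportions. With few clusters these must be rounded,[19] although (8) remains a lower bound on $I\operatorname{var}(\widehat\delta)$ for every integer allocation. Second, the allocation is optimal for specified variance components, and we do not derive a minimax allocation over their possible values. Third, we assume continuous outcomes, equal cluster-period sizes, no decay in correlation, and an effect that does not change with exposure time. Relaxing these assumptions together with a random intervention effect is not addressed here.

## References

1. Hussey MA, Hughes JP. Design and analysis of stepped wedge cluster randomized trials. *Contemp Clin Trials.* 2007;28:182–191.
2. Lawrie J, Carlin JB, Forbes AB. Optimal stepped wedge designs. *Stat Probab Lett.* 2015;99:210–214.
3. Li F, Turner EL, Preisser JS. Optimal allocation of clusters in cohort stepped wedge designs. *Stat Probab Lett.* 2018;137:257–263.
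4. Girling AJ, Hemming K. Statistical efficiency and optimal design for stepped cluster studies under linear mixed effects models. *Stat Med.* 2016;35:2149–2166.
5. Zhan Z, de Bock GH, van den Heuvel ER. Optimal unidirectional switch designs. *Stat Med.* 2018;37:3573–3588.
6. Thompson JA, Fielding K, Hargreaves J, Copas A. The optimal design of stepped wedge trials with equal allocation to sequences and a comparison to other trial designs. *Clin Trials.* 2017;14:639–647.
7. Matthews JNS. Highly efficient stepped wedge designs for clusters of unequal size. *Biometrics.* 2020;76:1167–1176.
8. Xiong R, Athey S, Bayati M, Imbens G. Optimal experimental design for staggered rollouts. *Manage Sci.* 2024;70:5317–5336.
9. Hooper R, Girling A. Optimal designs for incomplete stepped wedge trials. arXiv:2606.04637; 2026.
10. Pain S, Singh SP. Optimal cohort staircase designs. arXiv:2609.13740; 2026.
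11. Hughes JP, Granston TS, Heagerty PJ. Current issues in the design and analysis of stepped wedge trials. *Contemp Clin Trials.* 2015;45:55–60.
12. Hemming K, Taljaard M, Forbes A. Modeling clustering and treatment effect heterogeneity in parallel and stepped-wedge cluster randomized trials. *Stat Med.* 2018;37:883–898.
13. Li F, Hughes JP, Hemming K, Taljaard M, Melnick ER, Heagerty PJ. Mixed-effects models for the design and analysis of stepped wedge cluster randomized trials: an overview. *Stat Methods Med Res.* 2021;30:612–639.
14. Neyman J. On the two different aspects of the representative method. *J R Stat Soc.* 1934;97:558–625.
15. Watson SI, Girling A, Hemming K. Optimal study designs for cluster randomised trials: an overview of methods and results. *Stat Methods Med Res.* 2023;32:2135–2157.
16. Etfer L, Wason JMS, Grayling MJ. Optimal Bayesian stepped-wedge cluster randomised trial designs for binary outcome data. arXiv:2402.09938; 2024.
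17. Kiefer J. General equivalence theory for optimum designs (approximate theory). *Ann Stat.* 1974;2:849–879.
18. Kushner HB. Optimal repeated measurements designs: the linear optimality equations. *Ann Stat.* 1997;25:2328–2344.
19. Pukelsheim F, Rieder S. Efficient rounding of approximate designs. *Biometrika.* 1992;79:763–770.

## Appendix A. Proof of Theorem 1

### A.1 Comparison of adjacent sequences

For any $(\mathbf b,\delta)\in\mathbb R^{J+1}$, define

$$
\mathbf g_q=\mathbf V_q^{-1}(\delta\mathbf z_q-\mathbf b),\qquad \mathbf m_q=(m_{0q},m_{1q})'=(0,\delta)'-\Psi\mathbf T_q'\mathbf g_q,\qquad \gamma_q=m_{1q}-m_{0q}.
$$

By the form of $\mathbf V_q$, the pair $(\mathbf g_q,\mathbf m_q)$ is the unique solution of

$$
g_{qj}=a_z(m_{zq}-b_j)\ \text{ with } z=z_{qj},\qquad \mathbf m_q+\Psi\mathbf T_q'\mathbf g_q=(0,\delta)'.\tag{A1}
$$

Also, $\nabla_{\mathbf b}R_q=-2\mathbf g_q$.

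Sequences $j-1$ and $j$ agree outside period $j$. Let $\widetilde{\mathbf V}$, $\widetilde{\mathbf T}$, $\widetilde R$, and $\widetilde{\mathbf m}$ be the quantities computed from these $J-1$ shared periods. The Woodbury identity gives

$$
\Psi-\Psi\widetilde{\mathbf T}'\widetilde{\mathbf V}^{-1}\widetilde{\mathbf T}\Psi=\{\mathbf I_2+\Psi\operatorname{diag}(x,y)\}^{-1}\Psi=\mathbf P_j,
$$

with $x,y$ as in (3). If period $j$ is added under condition $z$, the partitioned inverse formula gives

$$
R=\widetilde R+\frac{(\widetilde m_z-b_j)^2}{v_{zj}},\qquad \mathbf m=\widetilde{\mathbf m}-(\mathbf P_j)_{\cdot z}\,\frac{\widetilde m_z-b_j}{v_{zj}}.\tag{A2}
$$

Define two linear forms in $(\mathbf b,\delta)$:

$$
u_{0j}=\frac{b_j-\widetilde m_0}{\sqrt{v_{0j}}},\qquad u_{1j}=\frac{\widetilde m_1-b_j}{\sqrt{v_{1j}}}.
$$

Then

$$
R_j-R_{j-1}=u_{0j}^2-u_{1j}^2.\tag{A3}
$$

We call period $j$ *tied* if $u_{0j}=u_{1j}$.

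**Lemma A.**

*(i) Period $j$ is tied if and only if $b_j=m_{0j}+\theta_{0j}\gamma_j$, and also if and only if $b_j=m_{1,j-1}-\theta_{1j}\gamma_{j-1}$. In that case $R_j=R_{j-1}$ and*

$$
u_{0j}=\frac{\sqrt{v_{0j}}\,\gamma_j}{A_j+s_0^2}=\frac{\sqrt{v_{1j}}\,\gamma_{j-1}}{A_j+s_1^2}.
$$

*(ii) If $m_{0j}+\theta_{0j}\gamma_j<b_j\le m_{1j}$, then $R_{j-1}<R_j$. If $m_{0,j-1}\le b_j<m_{1,j-1}-\theta_{1j}\gamma_{j-1}$, then $R_j<R_{j-1}$.*

*(iii) If $b_{k+1}=\dots=b_l$, then $q\mapsto R_q$ is concave on $k\le q\le l$.*

*Proof.* Drop the index $j$ from $u_{zj}$ and $v_{zj}$, and let $\pi=(\mathbf P_j)_{01}$. By (A2),

$$
\begin{aligned}
b_j-m_{0j}&=\frac{s_0^2u_0}{\sqrt{v_0}},& m_{1j}-b_j&=\sqrt{v_1}\,u_1+\frac{\pi u_0}{\sqrt{v_0}},\\
m_{1,j-1}-b_j&=\frac{s_1^2u_1}{\sqrt{v_1}},& b_j-m_{0,j-1}&=\sqrt{v_0}\,u_0+\frac{\pi u_1}{\sqrt{v_1}}.
\end{aligned}
$$

Since $A_j=\sqrt{v_0v_1}+\pi$, it follows that

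$$
\sqrt{v_1}(u_0-u_1)=\frac{b_j-m_{0j}}{\theta_{0j}}-\gamma_j,\qquad \sqrt{v_0}(u_1-u_0)=\frac{m_{1,j-1}-b_j}{\theta_{1j}}-\gamma_{j-1}.
$$

These identities and (A3) prove (i).

For (ii), note that $0<\theta_{zj}<1$, because $A_j>0$. The first hypothesis therefore gives $\gamma_j>0$, $u_0>0$, and $u_0>u_1$. Since $\sqrt{v_0v_1}>\pi$,

$$
\sqrt{v_1}(u_0+u_1)=(m_{1j}-b_j)+(\sqrt{v_0v_1}-\pi)\frac{u_0}{\sqrt{v_0}}>0 .
$$

Thus $u_0^2>u_1^2$. The second statement follows in the same way with the two conditions exchanged.

For (iii), use the penalized least squares representation

$$
R_q=\min_{\mathbf x\in\mathbb R^2}\Big[\|\mathbf x\|^2+\sum_{j=1}^Ja_{z_{qj}}\{\delta z_{qj}-b_j-(\Psi^{1/2}\mathbf x)_{z_{qj}}\}^2\Big].
$$

For fixed $\mathbf x$, the bracket is affine in $q$ on $k\le q\le l$. A minimum of affine functions is concave. ∎

### A.2 Existence of a zero

**Sign of $\omega_q$.** By Cauchy–Schwarz and positive semidefiniteness,

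$$
A_j\ge s_0s_1+\sqrt{(\mathbf P_j)_{00}(\mathbf P_j)_{11}}+(\mathbf P_j)_{01}\ge s_0s_1 .
$$

Hence $\omega_q\ge0$. Equality $A_j=s_0s_1$ holds exactly when $\mathbf P_j$ is a multiple of $(s_0,-s_1)'(s_0,-s_1)$. Now $\det\mathbf P_j=\Delta/D(x,y)$, and $\mathbf P_j=\Psi/D(x,y)$ when $\Delta=0$. So equality holds exactly when $\Psi$ is such a multiple, as stated after Theorem 1.

**The candidates are allocations.** Write (4) as $G_q=\Phi_q(G_{q-1})$. The map $\Phi_q$ is affine with slope $k_q=(1+a_1\omega_q)/(1+a_0\omega_q)>0$. With $W(G)=a_0+(a_1-a_0)G$, we have $W(G_q)=k_qW(G_{q-1})$.

The sign of $W\{G_q(t)\}$ is therefore the same for all $q$. It is positive at $t=t_-$ and at $t=1$, and hence between them. Thus $G_q$ is nondecreasing in $q$, so $t_-\le0$ and (5) defines an allocation.

If $L=q_0$, then $G_L=t\le1$. Otherwise $G_L<\Phi_L(0)<1$. In both cases $L<U$.

**The slack.** For $q_0<q<q_1$, let $H_q=a_1F_{q-1}+a_0(1-F_q)$ and

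$$
C_q=\omega_qH_q-p_q=(1+a_0\omega_q)\{\Phi_q(F_{q-1})-F_q\}.
$$

Since $\Phi_q$ is strictly increasing, (5) gives

$$
C_q=0\ \ (L<q<U),\qquad C_L>0\ \text{ if }L>q_0,\qquad C_U>0\ \text{ if }U<q_1.\tag{A4}
$$

Subtracting consecutive sums in (7) yields

$$
B_{q+1}-B_q=p_q\{a_1(\mu_{1q}-c_{q+1})+a_0(c_q-\mu_{0q})\}-H_q(c_{q+1}-c_q).
$$

By (6),

$$
\mu_{1q}-c_{q+1}=\theta_{1,q+1}d_q,\qquad c_q-\mu_{0q}=\theta_{0q}d_q,\qquad d_q>0 .
$$

Direct substitution also shows that

$$
\omega_q=\frac{1-\theta_{0q}-\theta_{1,q+1}}{a_0\theta_{0q}+a_1\theta_{1,q+1}}.\tag{A5}
$$

Therefore

$$
B_{q+1}-B_q=-d_q(a_0\theta_{0q}+a_1\theta_{1,q+1})\,C_q.\tag{A6}
$$

**Continuity and change of sign.** By (A4) and (A6), $B(t)=B_j\{p(t)\}$ for every $j$ with $L<j\le U$, that is, whenever $0\le G_{j-1}(t)\le1$. These finitely many closed intervals of $t$ cover $[t_-,1]$, so $B$ is continuous and piecewise linear.

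At $t=1$, all clusters are in sequence $q_0$, and $B=a_1\theta_{1,q_0+1}d_{q_0}>0$. At $t=t_-$, all are in sequence $q_1$, and $B=-a_0\theta_{0q_1}d_{q_1}<0$. Hence $B$ has a zero.

### A.3 Every zero gives an optimal allocation

Fix a zero $t$, write $p=p(t)$, and let $\overline\mu_z=\sum_qp_q\mu_{zq}$. Define

$$
b_j^*=\begin{cases}\overline\mu_0,&j\le L,\\ c_j,&L<j\le U,\\ \overline\mu_1,&j>U.\end{cases}
$$

Let $g_j=a_z(\mu_{zL}-b_j^*)$ with $z=z_{Lj}$, and define $h$ and $\delta$ by

$$
(\mu_{0L},\mu_{1L})'+\Psi\mathbf T_L'\mathbf g=(h,h+\delta)'.
$$

In this subsection and the next, quantities are evaluated at this $\delta$ and at $\mathbf b=\mathbf b^*-h\mathbf 1$.

**Sequences inside the window.** By (A1), $m_{zL}=\mu_{zL}-h$. Suppose $m_{z,j-1}=\mu_{z,j-1}-h$ for $z=0,1$ and some $L<j\le U$. By (6) and Lemma A(i), period $j$ is tied. The same lemma then gives $\gamma_j=d_j$ and $m_{zj}=\mu_{zj}-h$. By induction,

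$$
m_{zq}=\mu_{zq}-h\quad(L\le q\le U),\qquad R_L=\dots=R_U=:R^* .
$$

**Normal equations.** By (A1), the sum $\sum_qp_qg_{qj}$ equals $B_j(p)=0$ for $L<j\le U$. For the other periods it vanishes by the definition of $b_j^*$. Thus

$$
\sum_qp_q\mathbf g_q=\mathbf 0,\tag{A7}
$$

and $\mathbf b$ minimizes the convex function in (2).

If $\delta$ were zero, (A7) would force $\mathbf b=\mathbf 0$ and then $\gamma_L=0$. This contradicts $d_L>0$. Hence $\delta\ne0$, and $\delta^2/\mathcal V(p)=R^*$.

**Sequences outside the window.** Suppose $L>q_0$. By (A4) and (A6),

$$
a_0(\overline\mu_0-c_L)=B_L>B_{L+1}=0,
$$

so $\overline\mu_0>c_L=\mu_{0L}+\theta_{0L}d_L$.

Next, $\mu_{0L}<c_{L+1}<\mu_{1L}$. The equation $B_{L+1}=0$ then implies $\sum_{q>L}p_q(\mu_{0q}-c_{L+1})\le0$. Consequently $\overline\mu_0\le c_{L+1}<\mu_{1L}$.

Lemma A(ii) with $j=L$ now gives $R_{L-1}<R_L$. Since $b_1=\dots=b_L$, Lemma A(iii) gives $R_q<R^*$ for all $q<L$.

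Suppose $U<q_1$. Then $a_1(\overline\mu_1-c_{U+1})=B_{U+1}<0$, and $B_U=0$ implies $\overline\mu_1\ge c_U$. Thus

$$
\mu_{0U}<\overline\mu_1<\mu_{1U}-\theta_{1,U+1}d_U .
$$

Lemma A(ii) with $j=U+1$, followed by Lemma A(iii), gives $R_q<R^*$ for all $q>U$.

**Optimality.** For any allocation $p'$ on $\mathcal S$, equation (2) gives

$$
\frac{\delta^2}{\mathcal V(p')}\le\sum_qp_q'R_q\le R^*=\frac{\delta^2}{\mathcal V(p)}.\tag{A8}
$$

**The variance.** Let $\zeta=\sum_qp_q\mathbf z_q'\mathbf g_q$. The periods $j\le L$ and $j>U$ contribute zero, so $\zeta$ is the denominator in (8).

By (A7), $R^*=\delta\zeta$ and $\sum_qp_q\mathbf T_q'\mathbf g_q=(-\zeta,\zeta)'$. We have $R^*>0$, because $\mathbf b$ cannot equal both $\delta\mathbf z_L$ and $\delta\mathbf z_{L+1}$. Averaging the second equation in (A1) and subtracting its two components gives

$$
\delta=\sum_qp_qd_q+\eta^2\zeta .
$$

Since $\mathcal V(p)=\delta/\zeta$, this proves (8).

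### A.4 Uniqueness

Let $p'$ be optimal. Equality in (A8) shows that $p'$ is supported on $\{L,\dots,U\}$ and satisfies $\sum_qp_q'\mathbf g_q=\mathbf 0$. With $N_j=\sum_{q<j}(p_q'-p_q)$, summation by parts gives

$$
\sum_{j=L+1}^UN_j(\mathbf g_{j-1}-\mathbf g_j)=\mathbf 0 .
$$

Let $\ell_j$ be the linear form $u_{0j}-u_{1j}$ on $\mathbb R^{J+1}$. At the point constructed in A.3, $u_{0j}$ and $u_{1j}$ have a common value $\kappa_j$, which is positive by Lemma A(i). Differentiating (A3) there gives $\mathbf g_{j-1}-\mathbf g_j=\kappa_j\nabla_{\mathbf b}\ell_j$.

The form $\sum_jN_j\kappa_j\ell_j$ therefore does not depend on $\mathbf b$ and is a multiple of $\delta$. It vanishes at a point with $\delta\ne0$, so it is identically zero.

It remains to show that $\ell_{L+1},\dots,\ell_U$ are linearly independent. On their common kernel, consider the linear map that records $\gamma_L$ and the differences $b_j-m_{0L}$ for $j\notin(L,U]$.

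If all these values vanish, repeated use of Lemma A(i) gives $b_1=\dots=b_J=m_{0L}=m_{1L}$. Then (A1) gives $\mathbf g_L=\mathbf 0$ and $\mathbf m_L=(0,\delta)'$, so $(\mathbf b,\delta)=\mathbf 0$. The map is thus injective, and the kernel has dimension at most $J+1-(U-L)$. This proves independence.

Hence every $N_j$ is zero and $p'=p$.

Finally, if $t<t'\le1$, then $0\le G_L(t)<1$ for $L=L(t)$, so $F_L(t)<F_L(t')$. Distinct values of $t$ give distinct allocations, and the zero of $B$ is unique. ∎

## Appendix B. Proofs for equal residual variances

### B.1 Proof of Theorem 2

The expression for $G_q$ follows from (4) with $a_0=a_1=1$. Write $\theta_j$ for the common value of $\theta_{0j}$ and $\theta_{1j}$. By (A5), $w_q=1-\theta_q-\theta_{q+1}$.

*(a)* Put

$$
X_q=\psi_{11}-\psi_{01}+q\Delta,\qquad Y_q=\psi_{00}-\psi_{01}+(J-q)\Delta,
$$

so that $X_q+Y_q=\Gamma>0$. Let $\widetilde D_j=D(j-1,J-j)$ and $E_j=\widetilde D_j+\psi_{01}$. Expanding the definitions gives

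$$
E_j=r_j^2-Y_j=r_{j-1}^2-X_{j-1},\qquad r_j^2r_{j-1}^2-E_j^2=\Gamma\widetilde D_j,
$$

together with $v_{0j}=r_j^2/\widetilde D_j$ and $v_{1j}=r_{j-1}^2/\widetilde D_j$. Hence

$$
\theta_j=\frac{\widetilde D_j}{r_jr_{j-1}+E_j}=\frac{r_jr_{j-1}-E_j}{\Gamma}.
$$

With $d_q=\Gamma/r_q$, we obtain $d_j/d_{j-1}=\sqrt{v_{1j}/v_{0j}}$ and

$$
\frac{X_{j-1}}{r_{j-1}}-\theta_jd_{j-1}=r_{j-1}-r_j=-\frac{Y_j}{r_j}+\theta_jd_j .
$$

So the quantities in (10) satisfy (6). They differ from the original ones only by a positive rescaling and a common shift of the $\mu$'s and $c$'s. This changes neither the zero of $B$ nor the ratio in (8). Finally, $w_q=(c_{q+1}-c_q)/d_q$, which is (9).

*(b)* Every entry of $\mathbf P_j$ equals $\pi=\tau^2/\{1+(J-1)\tau^2\}$. Then $A_j=1+2\pi$, and $w_q=\pi/(1+\pi)=\tau^2/(1+J\tau^2)$.

*(c)* Reversing time and exchanging the two conditions maps sequence $q$ to $J-q$ and preserves $\mathcal V$. By uniqueness, $p^*$ is symmetric.

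If the two extreme weights are positive, there is no truncation in (5), and every interior weight equals $w_q$. If they are zero, then (5) gives $1=\sum_{q_0<q<q_1}p_q^*\le\sum_{q_0<q<q_1}w_q$. The stated formula holds in both cases. ∎

### B.2 Proof of Theorem 3

Take $s=1$, and write $x=q/J$ and $y=\frac12\log\{x/(1-x)\}$. The quadratic $D(Jx,J-Jx)/(J^2\Delta)$ converges coefficientwise to $x(1-x)$.

Consequently, $r_{Jx}/(J\sqrt\Delta)$ converges to $\sqrt{x(1-x)}$, together with its first two derivatives, uniformly on compact subsets of $(0,1)$. Also $\Gamma/(J\Delta)\to1$. By (9) and (10), uniformly on such sets,

$$
Jw_q\to\frac1{4x(1-x)}=\frac12\frac{dy}{dx},\qquad \frac{\mu_{0q}}{\sqrt\Delta}\to-e^{-y},\qquad \frac{\mu_{1q}}{\sqrt\Delta}\to e^{y},\qquad \frac{c_q}{\sqrt\Delta}\to\sinh y .
$$

Fix $\nu\in\mathbb R$, and let $x_\nu$ correspond to $y=\nu-1$. Choose $t_\nu$ so that $G_{\lfloor Jx_\nu\rfloor}(t_\nu)=0$. For large $J$, this value lies in $[t_-,0]$.

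Then $G_q(t_\nu)\to(y-\nu+1)/2$, so under $p(t_\nu)$ the variable $y$ becomes uniform on $[\nu-1,\nu+1]$. Since $p_L=0$ for this allocation,

$$
\frac{B(t_\nu)}{\sqrt\Delta}\to-\frac12\int_{\nu-1}^{\nu+1}e^{-y}\,dy-\sinh(\nu-1)=-e^{-1}\sinh\nu .
$$

For every $\varepsilon>0$ and all large $J$, the unique zero of $B$ therefore lies between $t_{-\varepsilon}$ and $t_\varepsilon$. Each $G_q$ is monotone in $t$, so $G_q(t^*)\to(y+1)/2$. This proves the limit law for $2y$ and the limits of $L/J$ and $U/J$.

The numerator in (8), divided by $\sqrt\Delta$, tends to

$$
\frac12\int_{-1}^12\cosh y\,dy=2\sinh1 .
$$

Since $dx=dy/(2\cosh^2y)$, the denominator divided by $J\sqrt\Delta$ tends to

$$
\int_{-1}^1\frac12\int_{-1}^y(e^u-\sinh y)\,du\,\frac{dy}{2\cosh^2y}
=\frac14\Big[\frac y{\cosh y}-e^{-1}\tanh y\Big]_{-1}^{1}=\frac1{2e}.
$$

Hence $J\{\mathcal V(p^*)-\eta^2\}\to4e\sinh1=2(e^2-1)$. ∎

## Appendix C. Proof of Theorem 4

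Take $s=1$, and let $\mathcal V_0$ denote the criterion at $\eta=0$. The Gauss–Markov theorem gives

$$
\mathcal V(p)=\min\Big\{\sum_qp_q\boldsymbol\lambda_q'\mathbf V_q\boldsymbol\lambda_q:\ \sum_qp_q\boldsymbol\lambda_q=\mathbf 0,\ \ \sum_qp_q\boldsymbol\lambda_q'\mathbf z_q=1\Big\}.\tag{C1}
$$

Here $\mathbf V_q=\mathbf I+\tau^2\mathbf 1\mathbf 1'+\eta^2\mathbf z_q\mathbf z_q'$.

*(a)* Every feasible choice in (C1) has $\sum_qp_q(\boldsymbol\lambda_q'\mathbf z_q)^2\ge1$. Therefore

$$
\mathcal V(p^*)\ge\mathcal V_0(p^*)+\eta^2\ge\mathcal V_0(p^0)+\eta^2.\tag{C2}
$$

Let $w=\tau^2/(1+J\tau^2)$ and $\phi=Jw<1$. By Theorem 2, $p^0$ has interior weights $w$ and extreme weights $\{1-(J-1)w\}/2$.

At $\eta=0$, the inverse covariance is $\mathbf I-w\mathbf 1\mathbf 1'$. The minimizer in (2) for $\delta=1$ is $b_j=F_{j-1}=\frac12+w\{j-(J+1)/2\}$. The generalized least squares weights are

$$
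\boldsymbol\lambda_q=\mathcal V_0(p^0)(\mathbf I-w\mathbf 1\mathbf 1')(\mathbf z_q-\mathbf b).
$$

With $k=J-q$, direct summation gives

$$
S_q:=\frac{\boldsymbol\lambda_q'\mathbf z_q}{\mathcal V_0(p^0)}=\frac k2(1-wk)\ge0,\qquad
\overline S:=\sum_qp_q^0S_q=\frac J4\Big(1-\phi+\frac{\phi^2-w^2}3\Big)=\frac1{\mathcal V_0(p^0)} .
$$

We claim that $S_q\le2\overline S$ for every $q$.

- If $\phi\le1/2$, then $S_q\le J(1-\phi)/2\le2\overline S$.
- If $\phi>1/2$, then $S_q\le J/(8\phi)$. Since $w\le\phi/2$, we have $\overline S\ge J(1-\phi/2)^2/4$. The log-concave function $\phi(1-\phi/2)^2$ is at least $1/4$ at both ends of $[1/2,1]$, and hence throughout. This gives the claim.

It follows that $\sum_qp_q^0(\boldsymbol\lambda_q'\mathbf z_q)^2\le2$. Using these weights in (C1), and then (C2),

$$
\mathcal V(p^0)\le\mathcal V_0(p^0)+2\eta^2\le2\mathcal V(p^*).
$$

For sharpness, take $\tau=0$. Then $p^0$ is the equal parallel design, and $\mathcal V(p^0)=2\eta^2+4/J$. The parallel design with Neyman allocation has

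$$
\mathcal V=\big(\sqrt{\eta^2+1/J}+\sqrt{1/J}\big)^2 .
$$

The ratio of this value to $\mathcal V(p^0)$ tends to $1/2$ as $\eta\to\infty$.

*(b)* Evaluate (2) at $\mathbf b=\mathbf 0$ and $\delta=1$. Then $R_J=0$, $R_0\le1/\tau^2$, and $R_q\le1/\eta^2$ for every $q$. Hence

$$
\frac1{\mathcal V(p)}\le\frac f{\eta^2}+\frac1{\tau^2}.
$$

Now split the clusters equally between sequences $1$ and $2$, and use $\boldsymbol\lambda_1=-\boldsymbol\lambda_2=(-1,2,-1,0,\dots,0)'$ in (C1). This shows that $\mathcal V(p^*)\le\eta^2+6$.

The efficiency of $p$ is therefore at most $(\eta^2+6)(f/\eta^2+1/\tau^2)$. Letting $\tau\to\infty$ and then $\eta\to\infty$ gives the bound $f$. ∎
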